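\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\M{\overline{M}}
\def\D{\Delta}
\DeclareMathOperator{\Pic}{Pic}

\title[Integral and base point free Fulton's conjecture for $\M_{0,7}$]
{Integral and base point free forms of Fulton's conjecture for $\M_{0,7}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larsen proved that an $F$-nef divisor on $\M_{0,7}$ is equivalent to a sum of boundary divisors with non-negative rational coefficients. We strengthen this in two ways. Every integral $F$-nef divisor $D$ on $\M_{0,7}$ is linearly equivalent to a sum of boundary divisors with non-negative integer coefficients, and the members of $|2D|$ supported on the boundary have no common point. In particular, twice any nef divisor is base point free and twice any ample divisor is very ample, in every characteristic. The proof reduces both statements to a $3\times3$ transportation problem and uses no computer.
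\end{abstract}
\maketitle

\section{Introduction}

Two basic questions about the moduli space $\M_{0,n}$ of stable pointed rational curves are which divisors on it are nef, and whether these divisors define morphisms \cite[Introduction]{Fed}. A nef divisor has non-negative degree on the one-dimensional boundary strata, or \emph{$F$-curves}, and divisors with the latter property are called \emph{$F$-nef}. The $F$-conjecture predicted that $F$-nef divisors are nef. Keel and McKernan proved it for $n\le7$ in characteristic zero \cite{KM}, and Alexeev has recently disproved it for large $n$ \cite{Ale}. For small $n$, the main approach goes through the following statement \cite[Question 0.13]{GKM}, also known as the strong $F$-conjecture.

\begin{conjecture}[Fulton's conjecture]\label{conj}
An $F$-nef divisor on $\M_{0,n}$ is $\mathbb Q$-linearly equivalent to a combination of boundary divisors with non-negative rational coefficients.
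\end{conjecture}

This holds for $n\le6$ by work of Faber and of Farkas and Gibney \cite{FG}, and for $n=7$ by Larsen \cite{Lar}; a second proof for $n=7$ is in \cite{FGL}. Fedorchuk and Mellit established the case $n=8$ by a large computation \cite{FM}. Pixton showed that the conjecture fails for $n\ge12$ \cite{Pix}.

In terms of convex geometry, the effective boundary expressions of a divisor form a polytope, and Conjecture~\ref{conj} says that this polytope is not empty. This leaves two things undecided. The polytope can have fractional vertices \cite{CG}, so it is not clear that it contains a lattice point. It is also not clear that it contains an expression avoiding a given point of $\M_{0,n}$. If it does so for every point, the divisor is \emph{boundary semiample} in the sense of Fedorchuk \cite{Fed}; such divisors form the smallest of the cones with which Gibney and Maclagan bound the nef cone \cite{GM}. Our main result settles both matters for $n=7$.

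\begin{theorem}\label{main}
Let $D\in\Pic(\M_{0,7})$ be $F$-nef.
\begin{enumerate}
\item $D$ is linearly equivalent to a sum of boundary divisors with non-negative integer coefficients.
\item For every point $z\in\M_{0,7}$, the divisor $2D$ is linearly equivalent to a sum, with non-negative integer coefficients, of boundary divisors not containing $z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Over any algebraically closed field, an integral divisor $D$ on $\M_{0,7}$ is $F$-nef if and only if $2D$ is base point free, and it is ample if and only if $2D$ is very ample. The boundary semiample, semiample, nef and $F$-nef cones of $\M_{0,7}$ coincide.
\end{corollary}

Thus every nef divisor on $\M_{0,7}$ is semiample, with a uniform multiple, although Braun has shown that this space is not a Mori dream space \cite{Bra}. In characteristic zero, big and nef divisors on $\M_{0,7}$ are semiample by the base point free theorem, since $-K$ is equivalent to $\frac13$ of a reduced sum of boundary divisors. That argument gives neither the multiple $2$ nor sections supported on the boundary. Results like Theorem~\ref{main}(2) were obtained for symmetric divisors and related families by Fedorchuk \cite{Fed} and by Moon and Swinarski \cite{MS}. We do not know whether the factor $2$ is necessary, and we do not decide Conjecture~\ref{conj} for $n=9,10,11$.

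The proof is independent of \cite{Lar} and \cite{FM}. We split the seven markings into two triples and one further point, and require the boundary divisors of the two triples to have coefficient zero. After the coefficients of all boundary divisors compatible with both triples are fixed, the remaining freedom is a $3\times3$ matrix with zero row and column sums. Each remaining coefficient depends on a single entry of this matrix, so Hoffman's circulation theorem decides whether an effective integral expression exists. In Section~\ref{sec:transport} we show that the $F$-inequalities imply all but two families of Hoffman's conditions. In Section~\ref{sec:seven} we choose the fixed coefficients so that these two families hold as well. The sums of $F$-curves that we need, each with at most five terms, are listed in the Appendix.

We finish this section with notation. The ground field is algebraically closed of any characteristic, and all divisors are integral. Sets of markings and their unions are written by juxtaposition. The group $\Pic(\M_{0,n})$ is torsion free and generated by the boundary divisors $\D_J=\D_{J^c}$, where $|J|,|J^c|\ge2$ \cite{Keel}. A \emph{representative} of $D$ is an integer function $c$ with $c(J)=c(J^c)$ and $D\sim\sum c(J)\D_J$, each boundary divisor being counted once. We put $c=0$ on singletons and their complements, and call $c$ \emph{effective} if $c\ge0$. The class $C(P,Q,R,S)$ of an $F$-curve is given by a partition of the markings into four non-empty sets, whose sizes are its \emph{type}. By \cite{KM,GKM},
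\begin{equation}\label{eq:F}
D\cdot C(P,Q,R,S)=c(PQ)+c(PR)+c(QR)-c(P)-c(Q)-c(R)-c(S).
\end{equation}

\section{Fulton's conjecture as a transportation problem}\label{sec:transport}

We use Keel's relations in the following form (compare \cite[Lemma 2.3.3]{Fed}). Let $x$ be an integer function on unordered pairs of markings, with $\sum_{w\ne v}x_{vw}=0$ for all $v$. If $c$ represents $D$, then so does
\begin{equation}\label{eq:move}
J\longmapsto c(J)+\sum_{\{v,w\}\subseteq J}x_{vw}.
\end{equation}
Indeed, $\psi_v+\psi_w$ is equivalent to the sum of the boundary divisors separating $v$ from $w$. Adding these relations with coefficients $x_{vw}$ gives a relation in which $\D_J$ has coefficient $-2\sum_{\{v,w\}\subseteq J}x_{vw}$, and we may divide by $-2$.

For the rest of the section, fix an $F$-nef divisor $D$ on $\M_{0,7}$ and a partition of the markings into a point $o$ and two triples $A,A'$, called the \emph{sides}. A \emph{labeling} names the points of one side $i,p,q$ and those of the other side $j,k,l$. Either side may come first, and our definitions and formulas apply to every labeling. Define non-negative integers
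\begin{gather*}
g_i=D\cdot C(i,p,q,ojkl),\quad m_i=D\cdot C(o,p,q,ijkl),\quad \tau_i=D\cdot C(o,i,pq,jkl),\\
\mu_i=\max(m_p,m_q),\qquad \nu_i=\min(m_p,m_q).
\end{gather*}
For a representative $c$, write
\[
y_i=c(oi),\qquad \xi_i=c(pq),\qquad \eta_i=c(opq).
\]
By \eqref{eq:F},
\begin{equation}\label{eq:inv}
\begin{aligned}
g_i&=\xi_i+\xi_p+\xi_q-c(ipq),\\
m_i&=y_p+y_q+\xi_i-\eta_i,\\
\tau_i&=y_i+\eta_i-\xi_i+c(ipq)-c(jkl).
\end{aligned}
\end{equation}
Hence $g=g_i$ and $T=m_i+\tau_i$ depend only on the side containing $i$. We also have
\begin{equation}\label{eq:last}
g+\tau_p-m_q=D\cdot C(oi,p,q,jkl)\ge0.
\end{equation}

By \emph{data} on a side we mean integers $y_v,\xi_v$, indexed by its three points, with $\sum y_v=T$ and $\sum\xi_v=g$.

\begin{lemma}\label{lem:exist}
Given data on both sides, $D$ has a representative with $c(A)=c(A')=0$ and with the given values $y_v,\xi_v$. It satisfies $\eta_v=\tau_v+\xi_v-y_v$.
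\end{lemma}

\begin{proof}
Start with any representative $c_0$. On the twelve pairs that contain $o$ or lie in a side, let $x$ be the desired value minus the value of $c_0$. By \eqref{eq:inv}, the sum of $x$ at $o$ is zero. Also by \eqref{eq:inv}, the sums of $x$ at the three points of either side add up to $-c_0(A)-c_0(A')$. These two totals agree, so $x$ extends by an integer matrix on $A\times A'$ to a function with sum zero at every point. Apply \eqref{eq:move}. The remaining assertions follow from \eqref{eq:inv}.
\end{proof}

We call data on a side \emph{admissible} if, for each of its points $v$,
\begin{align}
y_v,\ \xi_v,\ \tau_v+\xi_v-y_v&\ge0,\tag{A1}\\
e_v:=\max(\tau_v,\mu_v)-y_v&\ge0,\tag{A2}\\
\xi_v+y_v&\le\max(\tau_v,\,g+\mu_v),\tag{A3}\\
\xi_v-y_v&\le\max(0,\,g-\nu_v).\tag{A4}
\end{align}
For fixed $D$ these are linear inequalities in the data.

\begin{example}\label{ex:ordered}
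An ordering $(\alpha,\beta,\gamma)$ of a side gives the \emph{ordered data}
\[
(y_\alpha,y_\beta,y_\gamma)=(0,m_\gamma,\tau_\gamma),\qquad
(\xi_\alpha,\xi_\beta,\xi_\gamma)=(0,g,0).
\]
They are admissible. At $\alpha$ and $\gamma$ this is immediate, and at $\beta$ it follows from \eqref{eq:last} and $\nu_\beta\le m_\gamma\le\mu_\beta$. These data come from writing the restriction of $D$ to a copy of $\M_{0,5}$ in a non-adjacent basis of Gibney and Keel; see \cite{Carr,Fed}.
\end{example}

From now on, $c$ is a representative as in Lemma~\ref{lem:exist} with admissible data on both sides. In particular $c\ge0$ on all subsets of $oA$ and of $oA'$.

\begin{lemma}\label{lem:basic}
Let $K\sqcup L=\{j,k,l\}$ with $K$ and $L$ non-empty. Then
\begin{align}
c(Ki)+c(Kp)+c(Kq)&\ge2c(K)+c(oL),\tag{S0}\\
c(oKi)+c(Kp)+c(Kq)&\ge2c(K)+c(L)+y_i,\tag{S1}\\
c(Ki)+c(oKp)+c(oKq)&\ge c(K)+c(oK)+c(L)+e_i,\tag{S2}\\
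c(oKi)+c(oKp)+c(oKq)&\ge2c(oK)+c(L),\tag{S3}
\end{align}
and
\begin{align}
c(ik)+c(il)&\ge c(ikl)-\xi_j,\tag{M0}\\
c(oik)+c(il)&\ge c(oikl)-\eta_j+y_k,\tag{M1}\\
c(oik)+c(oil)&\ge c(oikl)-\xi_j+y_i.\tag{M2}
\end{align}
\end{lemma}

The digit in each name counts the sets on the left that contain $o$. We also need estimates for four sums, each depending on a labeling:
\begin{align*}
\Sigma_1&=c(opk)+c(opl)+c(qk)+c(ql)+c(oikl),\\
\Sigma_2&=c(oij)+c(iqk)+c(iql)+c(jqk)+c(jql),\\
\Sigma_3&=c(ij)+c(jpk)+c(jpl)+c(jqk)+c(jql),\\
\Sigma_4&=c(ij)+c(ipl)+c(iqk)+c(jpk)+c(jql).
\end{align*}

\begin{lemma}\label{lem:sums}
We have
\begin{align}
\Sigma_1&\ge e_q+\tau_j-y_j+y_p,\label{1a}\\
\Sigma_1&\ge e_j+\mu_q-y_q+y_p,\label{1b}\\
\Sigma_2&\ge\xi_p+\eta_q+e_q+y_j-\xi_j,\label{2a}\\
\Sigma_2&\ge(2\mu_q-2y_q-\xi_i)+(g_j-\nu_j+y_j-\xi_j),\label{2b}\\
\Sigma_3&\ge\tau_j-\xi_j-y_j,\label{3a}\\
\Sigma_3&\ge(g_j+\mu_j-\xi_j-y_j)+\bigl(\max(0,g_i-\nu_i)+y_i-\xi_i\bigr),\label{3b}\\
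\Sigma_4&\ge\xi_p+\xi_q+\xi_k+\xi_l.\label{4}
\end{align}
In particular $\Sigma_3\ge0$ and $\Sigma_4\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{lem:basic} and \ref{lem:sums}]
Each displayed inequality is obtained by intersecting $D$ with the sums of $F$-curves given in the Appendix. By (A3) and (A4), the right side of \eqref{3a} or of \eqref{3b} is non-negative. The right side of \eqref{4} is non-negative by (A1).
\end{proof}

\begin{proposition}\label{prop:transport}
If $\Sigma_1\ge0$ and $\Sigma_2\ge0$ for every labeling, then $D$ has an effective representative with the same data as $c$ and with coefficient zero at $A$ and $A'$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:move} with $x$ an integer matrix on $A\times A'$ whose row and column sums vanish. This does not change $c$ on subsets of $oA$ and $oA'$. Up to complement, every other set has one of the forms
\[
ij,\ oij\quad(\text{the \emph{lower sets} at }(i,j)),\qquad
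ikl,\ oikl\quad(\text{the \emph{upper sets} at }(i,j)).
\]
The coefficient of a lower set changes by $x_{ij}$, and that of an upper set by $-x_{ij}$. The complements of the upper sets are $opqj$ and $pqj$, so these notions are symmetric in the two sides. Let $\ell_{ij}$ be the minimum of $c$ on the lower sets at $(i,j)$, and $u_{ij}$ its minimum on the upper sets. We need $-\ell\le x\le u$.

Hoffman's theorem \cite[Theorem 11.2]{Sch} says that a directed graph with integer lower and upper bounds on its arcs has an integer circulation within these bounds, provided that each lower bound is at most the corresponding upper bound and that, for each set of vertices, the lower bounds on entering arcs add up to at most the upper bounds on leaving arcs. We apply it to the complete bipartite graph directed from $A$ to $A'$. It remains to check that
\begin{gather}
\ell_{ij}+u_{ij}\ge0,\label{eq:H0}\\
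\sum_{I\times J}\ell+\sum_{(A\setminus I)\times(A'\setminus J)}u\ \ge0
\qquad(I\subseteq A,\ J\subseteq A').\label{eq:H}
\end{gather}
We do so for every choice of a lower or upper set in each term.

For \eqref{eq:H0}, add $o$ to one part of the partition $(i,j,kl,pq)$. The four ways of doing this give the four combinations of a lower and an upper set as positive terms in \eqref{eq:F}. The third positive term is $c(ipq)=0$ or $c(oipq)=0$, and $c$ is non-negative on the four parts. This proves \eqref{eq:H0}.

If $I$ or $J$ is empty or a whole side, then \eqref{eq:H} is a sum of full rows or columns of $\ell$ or of $u$. These are non-negative by (S0)--(S3). Up to exchanging the sides, three cases remain.

\smallskip
\noindent\textbf{Case (i): $I=\{i\}$, $J=\{k,l\}$.}
The four sets are $ik,il,pkl,qkl$, each possibly with $o$ added. Let $a$ of the first two and $b$ of the last two contain $o$. Apply (M$a$) to the first two, and then the appropriate one of (S0)--(S3) with $K=kl$, for which $c(K)=\xi_j$ and $c(oK)=\eta_j$. The loss $\xi_j$ or $\eta_j$ in the first step is recovered in the second, unless $(a,b)$ is $(2,2)$ or $(1,0)$. In these two cases the curves $C(okl,p,q,ij)$ and $C(kl,p,q,oij)$ give, respectively,
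\[
c(opkl)+c(oqkl)\ge c(ij)-\xi_i,\qquad c(pkl)+c(qkl)\ge c(oij)-\xi_i.
\]
Now (S2) with $K=i$ recovers $c(L)=\xi_i$.

\smallskip
\noindent\textbf{Case (ii): $I=\{p,q\}$, $J=\{k,l\}$.}
The lower sets are $pk,pl,qk,ql$, each possibly with $o$ added, and the upper set is $ikl$ or $oikl$. Exchanging the sides transposes the $2\times2$ array of lower sets and interchanges the two choices of upper set. So it suffices to treat the possibilities in the table below. We apply (M0)--(M2) to the rows $p$ and $q$, and then one of (S0)--(S3) with $K=kl$.
\[
\begin{array}{l|l|l|l}
o\text{ added to}&\text{upper set}&\text{loss at most}&\text{recovered by}\\\hline
\text{none}&\text{either}&2\xi_j&\text{(S0) or (S1)}\\
pk&oikl&\xi_j+\eta_j&\text{(S2)}\\
pk,ql&oikl&2\eta_j&\text{(S3)}\\
pk,pl,qk&ikl&\xi_j+\eta_j&\text{(S2)}\\
pk,pl&ikl&2\xi_j&\text{(S1)}\\
pk,pl&oikl&\multicolumn{2}{l}{\text{the sum is }\Sigma_1}\\
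\text{all}&ikl&\multicolumn{2}{l}{\text{see below}}
\end{array}
\]
For the last line, first suppose $y_i\le\tau_i$, that is, $\xi_i\le\eta_i$. Applying (M2) to the columns $k$ and $l$, and then (S3) with $K=pq$, bounds the sum below by $2\eta_i-2\xi_i\ge0$. Otherwise we may assume $y_i\le m_q$, by (A2). Then (M2), the curve $C(kl,op,i,qj)$, and (S2) with $K=q$ give
\begin{align*}
c(opk)+c(opl)&\ge c(opkl)-\xi_j,\\
c(opkl)+c(ikl)&\ge c(qj)+\xi_j+y_p-\eta_q,\\
c(qj)+c(oqk)+c(oql)&\ge\xi_q.
\end{align*}
So the sum is at least $y_p+\xi_q-\eta_q=m_q-y_i\ge0$.

\smallskip
\noindent\textbf{Case (iii): $I=\{i\}$, $J=\{j\}$.}
After taking complements, the upper sets at $(p,k)$, $(p,l)$, $(q,k)$, $(q,l)$ are $iqk$, $iql$, $ipk$, $ipl$, and the lower set is $ij$, each possibly with $o$ added.

Suppose that $o$ is added to an odd number of $ij,ipk,iql$. These three sets are then the positive terms of \eqref{eq:F} for a partition obtained from $(i,j,pk,ql)$ by adding $o$ to one part. Their coefficients therefore add up to at least $\ell_{pk}+\ell_{ql}$. The other two coefficients add up to at least $u_{pk}+u_{ql}$, and \eqref{eq:H0} applies. The same argument works for $ij,ipl,iqk$.

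Suppose that both numbers are even. If the lower set is $ij$, then $o$ is added to all four upper sets, to none, or to one diagonal of their $2\times2$ array. The sum is then $\Sigma_3$ or $\Sigma_4$ for some labeling. If the lower set is $oij$, then $o$ is added to exactly one row or one column of the array, and the sum is $\Sigma_2$ for some labeling. Lemma~\ref{lem:sums} and the hypothesis finish the proof.
\end{proof}

\section{Two forms of Fulton's conjecture for $\M_{0,7}$}\label{sec:seven}

We now choose admissible data for which $\Sigma_1$ and $\Sigma_2$ are non-negative. An average of two ordered data always works. Its denominator is the source of the factor $2$.

\begin{theorem}\label{thm:bpf}
If $D$ is an $F$-nef divisor on $\M_{0,7}$, then $2D$ has an effective representative with
\[
c(12)=c(123)=c(34)=c(45)=c(567)=c(67)=0.
\]
Consequently Theorem~\ref{main}(2) holds.
\end{theorem}

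\begin{proof}
Apply Section~\ref{sec:transport} to $2D$, with $A=123$, $o=4$ and $A'=567$. The numbers $g,m_v,\tau_v$ are now even. On $A$ take the average of the ordered data for $(3,1,2)$ and $(3,2,1)$, and on $A'$ the average of those for $(5,6,7)$ and $(5,7,6)$. These data are integral and admissible. We have $y_v=\xi_v=0$ for $v=3,5$, and
\[
2y_v=\tau_v+m_w,\qquad 2\xi_v=g_v\qquad\text{if }\{v,w\}=\{1,2\}\text{ or }\{6,7\}.
\]
Thus $2y_v\le\tau_v+\mu_v$ and $2\xi_v\le g_v$ for all $v$, and $2y_v\ge\nu_v$ for $v\ne3,5$.

Fix a labeling. Adding \eqref{1a} and \eqref{1b} gives
\[
2\Sigma_1\ge(\tau_q+\mu_q-2y_q)+(\tau_j+\mu_j-2y_j)\ge0.
\]
If $j$ is $3$ or $5$, then $\Sigma_2\ge0$ by \eqref{2a}. Otherwise we add \eqref{2a} and \eqref{2b}. Since $\xi_p+\eta_q+e_q\ge g_i-\xi_i+2(\tau_q-y_q)$, we obtain
\[
2\Sigma_2\ge(g_i-2\xi_i)+(g_j-2\xi_j)+2(\tau_q+\mu_q-2y_q)+(2y_j-\nu_j)\ge0.
\]
Proposition~\ref{prop:transport} gives the required representative.

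The boundary divisors through a point $z$ correspond to the inner edges of its dual tree, which is a contraction of a trivalent tree. There are two shapes of trivalent tree with seven leaves. After renumbering the markings, their inner edges give the sets
\[
12,\ 123,\ 567,\ 67\qquad\text{and}\qquad 12,\ 34,\ 567,\ 67.
\]
The representative just constructed vanishes on both lists.
\end{proof}

For $D$ itself we cannot average. We first treat divisors having degree zero on a suitable $F$-curve, and then reduce to this case by subtracting boundary divisors.

\begin{proposition}\label{prop:tight}
An $F$-nef divisor $D$ on $\M_{0,7}$ of degree zero on some $F$-curve of type $(1:1:2:3)$ has an effective representative.
\end{proposition}

\begin{proof}
Write the curve as $C(o\alpha,\beta,\gamma,A)$. On $A'=\alpha\beta\gamma$ take the ordered data for $(\alpha,\beta,\gamma)$, and write $g'=g_\beta$. By \eqref{eq:last}, $m_\gamma=g'+\tau_\beta$ and $m_\beta=g'+\tau_\gamma$. Hence, for $v\in A'$,
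\begin{equation}\label{eq:special}
\xi_v\le y_v\le\mu_v,\qquad\text{and}\qquad
y_v\le\min(\tau_v,\,\mu_v-g')\ \text{ if }v\ne\beta.
\end{equation}

Take any admissible data on $A$, and consider first a labeling with $i,p,q\in A'$. Then $\Sigma_1\ge0$ by \eqref{1b}. If $y_j\ge\xi_j$, then $\Sigma_2\ge0$ by \eqref{2a}. If not, the second bracket of \eqref{2b} is non-negative by (A4). So is the first, by \eqref{eq:special}, because either $\xi_i=0$, or $i=\beta$ and $\xi_i=g'$.

Next consider a labeling with $i,p,q\in A$. Then $\Sigma_2\ge0$ by \eqref{2a}, and $\Sigma_1\ge0$ for $j\ne\beta$ by \eqref{1a}. By Proposition~\ref{prop:transport}, it remains to choose admissible data on $A$ with $\Sigma_1\ge0$ for $j=\beta$. By \eqref{1b}, this inequality holds whenever
\begin{equation}\label{eq:close}
y_q-y_p\le\mu_q.
\end{equation}

Number $A=\{1,2,3\}$ so that $m_1\le m_2\le m_3$, and let $g,T$ refer to $A$. Note that $\mu_1=\mu_2=m_3$. If $T\le m_2+m_3$, the ordered data for $(3,1,2)$ have $(y_1,y_2,y_3)=(m_2,T-m_2,0)$ and satisfy \eqref{eq:close} for all $p,q$.

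Assume therefore that $s=T-m_2-m_3>0$. For any non-negative integers $s_1,s_2,s_3$ with sum $s$, we claim that
\[
(y_1,y_2,y_3)=(m_2+s_1,\ m_3+s_2,\ s_3)
\]
extends to admissible data. Put $\xi_3=0$, and choose integers $\xi_1,\xi_2$ with sum $g$ and $0\le\xi_v\le\max(g,s)-s_v$. This is possible because $2\max(g,s)-s_1-s_2\ge g$. We have $\tau_1\ge\tau_2=m_3+s$ and $\tau_3\ge s$. So $y_v\le\tau_v$ for all $v$, which gives (A1), (A2), and all conditions at $v=3$. For $v=1,2$, condition (A3) follows from $\xi_v+y_v\le\max(g,s)+m_3$, and (A4) from $y_v\ge\nu_v$. This proves the claim.

\smallskip
\noindent\textbf{Case $m_3\ge1$.}
Start from $(m_2,m_3,0)$ and add $s$ units one at a time. First raise $y_1$ until it equals $m_3$, and afterwards raise $y_3,y_1,y_2$ in rotation. At every stage $y_1$ and $y_2$ lie between $y_3$ and $y_3+m_3$. So \eqref{eq:close} holds for all $p,q$.

\smallskip
\noindent\textbf{Case $m_3=0$.}
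Here $\{k,l\}=\{\alpha,\gamma\}$. For $v\in A$ put
\begin{equation}\label{eq:phi}
\phi(v)=2y_v+y_k+y_l+c(vk)+c(vl)-c(ovk)-c(ovl).
\end{equation}
This is the sum of the degrees of $D$ on the two $F$-curves with singleton parts $o,v,k$ and $o,v,l$. So it is a non-negative integer, independent of the representative. Choose each $y_v$ in $\{\lfloor T/3\rfloor,\lceil T/3\rceil\}$, with sum $T$, giving the larger value to the points where $\phi$ is largest. If \eqref{eq:close} fails, then $y_q=y_p+1$ and $\phi(q)\ge\phi(p)$.

If $\phi(p)=0$, then \eqref{eq:phi}, (M0) and (S1) give
\[
\Sigma_1\ge c(pk)+c(pl)+c(qk)+c(ql)+c(oikl)\ge0.
\]
Otherwise $\phi(q)\ge1$. Use \eqref{eq:phi} to eliminate $c(qk)+c(ql)$, apply (M2) to the columns $k$ and $l$, and then (S2) with $K=pq$. Since $m_i=0$, we get
\begin{align*}
\Sigma_1&\ge c(opqk)+c(opql)+c(pqj)-2\xi_i-2y_q+\phi(q)\\
&\ge\eta_i-\xi_i-2y_q+\phi(q)=y_p-y_q+\phi(q)\ge0.\qedhere
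\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\Gamma$ be the sum of all $F$-curve classes of types $(1:1:1:4)$ and $(1:1:2:3)$. Counting with \eqref{eq:F} gives
\[
\D_{12}\cdot\Gamma=5+(10-10)=5,\qquad \D_{123}\cdot\Gamma=-1+(12-6)=5.
\]
We use induction on the non-negative integer $D\cdot\Gamma$. By Proposition~\ref{prop:tight}, we may assume that $D$ has degree at least $1$ on every curve of type $(1:1:2:3)$. It suffices to find $J$ such that $D-\D_J$ is $F$-nef. By \eqref{eq:F}, $\D_J$ has degree $1$ on the curves for which $J$ is a union of two parts, and degree at most $0$ on the others.

If $D$ is positive on all curves of type $(1:1:1:4)$, any $J$ with two elements works. Otherwise $D\cdot C(r,v,w,J^c)=0$ for some triple $J=rvw$. For each splitting of $J^c$ into pairs $P,Q$, formula \eqref{eq:F} gives the numerical equivalence
\[
C(r,vw,P,Q)+C(r,v,w,PQ)\equiv C(r,v,P,wQ)+C(r,w,Q,vP).
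\]
So $D\cdot C(r,vw,P,Q)\ge2$, and likewise with $r,v,w$ permuted. All other curves on which $\D_J$ is positive have type $(1:1:2:3)$. Hence $D-\D_J$ is $F$-nef.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Boundary semiample divisors are semiample, hence nef, hence $F$-nef. So Theorem~\ref{main}(2) gives everything except very ampleness, for which we follow \cite{MS}. The log canonical class $\kappa=K+\sum\D_J$ is very ample \cite{KT} and has degree $1$ on each $F$-curve. If $D$ is ample, then $D-\kappa$ is $F$-nef. Therefore $2D=2\kappa+2(D-\kappa)$ is the sum of a very ample and a base point free divisor, and is very ample.
\end{proof}

\section{Appendix: $F$-curves used in the proof of Lemmas \ref{lem:basic} and \ref{lem:sums}}

In each entry we intersect $D$ with the given curves using \eqref{eq:F}. We then simplify with $c(J)=c(J^c)$, with $c(A)=c(A')=0$, and with \eqref{eq:inv}.

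\medskip
\noindent\textbf{Lemma \ref{lem:basic}.}
\[
\begin{array}{ll@{\qquad}ll}
\text{(S0)}&C(K,p,q,oiL)+C(K,pq,i,oL),&\text{(M0)}&C(i,k,l,opqj),\\
\text{(S1)}&C(K,p,q,oiL)+C(K,pq,oi,L),&\text{(M1)}&C(i,ok,l,pqj),\\
\text{(S3)}&C(oK,p,q,iL)+C(oK,pq,i,L),&\text{(M2)}&C(oi,k,l,pqj).
\end{array}
\]
For (S2), the sums
\[
C(oK,p,q,iL)+C(K,opq,i,L)\quad\text{and}\quad C(K,op,i,qL)+C(oK,ip,q,L)
\]
give the inequality with $e_i$ replaced by $\tau_i-y_i$ and by $m_q-y_i$, respectively. Exchanging $p$ and $q$ gives it with $m_p-y_i$. The largest of these three numbers is $e_i$.

\medskip
\noindent\textbf{The sum $\Sigma_1$.}
For \eqref{1a}, use $C(op,k,l,iqj)+C(q,k,l,oipj)$ and (S2) with $K=kl$.

For \eqref{1b}, the sum $C(k,op,q,ijl)+C(l,op,q,ijk)$ and (S2) with $K=pq$ give
\[
\Sigma_1\ge2y_p+\xi_i-\eta_i+e_j=e_j+m_i-y_q+y_p.
\]
The sum $C(q,k,l,oipj)+C(kl,q,oi,pj)$ and (S2) with $K=p$ give
\[
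\Sigma_1\ge y_i+y_p+\xi_p-\eta_p+e_j=e_j+m_p-y_q+y_p.
\]

\medskip
\noindent\textbf{The sum $\Sigma_2$.}
For \eqref{2a}, use $C(iq,k,l,opj)+C(jq,k,l,oip)$ and (S2) with $K=j$.

For \eqref{2b}, the sum $C(ik,q,op,jl)+C(il,q,op,jk)$ and (S1) with $K=i$ give
\begin{align*}
\Sigma_2&\ge2y_p-2\eta_i+\xi_i+\xi_k+\xi_l+y_j\\
&=(2m_i-2y_q-\xi_i)+(g_j+y_j-\xi_j).
\end{align*}
The sum
\begin{multline*}
C(oi,j,k,pql)+C(iq,k,o,jpl)+C(iq,l,p,ojk)\\
+C(q,jk,oi,pl)+C(q,jl,p,oik)
\end{multline*}
gives
\begin{align*}
\Sigma_2&\ge2(y_i+\xi_p-\eta_p)-\xi_i+\eta_l+\xi_k-y_k\\
&=(2m_p-2y_q-\xi_i)+(g_j-m_l+y_j-\xi_j).
\end{align*}
Since $\Sigma_2$ is symmetric in $k,l$, we may take $m_l=\nu_j$. The two bounds then imply \eqref{2b}.

\medskip
\noindent\textbf{The sum $\Sigma_3$.}
For \eqref{3a}, the sum $C(jp,k,l,oiq)+C(jq,k,l,oip)$ and (S0) with $K=j$ give
\[
\Sigma_3\ge\eta_p+\eta_q+\eta_j-2\xi_j\ge\tau_j-\xi_j-y_j.
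\]
For \eqref{3b}, the sum $C(jk,p,q,oil)+C(jl,p,q,oik)$ and (S2) with $K=i$ give
\[
\Sigma_3\ge\xi_k+\xi_l+e_j+y_i-\xi_i\ge(g_j+\mu_j-\xi_j-y_j)+(y_i-\xi_i).
\]
The sum
\[
C(i,j,pl,oqk)+C(q,jl,ip,ok)+C(p,jk,l,oiq)+C(q,jk,o,ipl)
\]
gives
\begin{align*}
\Sigma_3&\ge(\xi_k+2\xi_l+y_k-\eta_l)+(\xi_q+\eta_p-y_q)\\
&=(g_j+m_l-\xi_j-y_j)+(g_i-m_p+y_i-\xi_i).
\end{align*}
Since $\Sigma_3$ is symmetric in $k,l$ and in $p,q$, we may take $m_l=\mu_j$ and $m_p=\nu_i$.

\medskip
\noindent\textbf{The sum $\Sigma_4$.}
For \eqref{4}, use
\[
C(i,j,pl,oqk)+C(q,jl,ip,ok)+C(p,jk,l,oiq)+C(iq,k,o,jpl).
\]

\end{document}
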